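\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Lace}{Lace}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cS}{\mathscr{S}}
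\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\blob}{\bullet}
\newcommand{\MP}[2]{\left\langle #1,\,#2\right\rangle_{\rm M}}

\title{The Mukai pairing and forms on moduli stacks:\\
an Atiyah--Bott theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all differential forms, in all cohomological degrees, on
the derived moduli stack of perfect complexes on a smooth proper variety
in characteristic zero.  Over the cohomology of the structure sheaf they
form a free graded-commutative algebra, whose generators are the Mukai
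pairings of Hochschild classes with the Chern character of the universal
complex.  There is no restriction on the dimension of the variety, and
the result holds for every smooth and proper dg algebra.  It follows that
the Chern character accounts for all additive characteristic classes
of positive form degree, and that the coherent cohomology of the stack
is obtained from its de Rham cohomology by killing the tautological
classes.
\end{abstract}

\section*{Introduction}

This paper computes the Hodge cohomology of the moduli stack of objects
of a derived category, as an algebra over the cohomology of its structure
sheaf.  The answer is given in terms of the Hochschild structure studied by
C\u ald\u araru and Willerton~\cite{CW}.

To a smooth proper space $X$ they attach a graded vector space
$\HH_\blob(X)$, a non-degenerate pairing on it, and a Chern character.
Individual complexes see little of this structure.  Their Chern
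characters all lie in $\HH_0(X)$, and usually span only a small part of
it.  Families of complexes see more, as is shown by Mukai's symplectic
form on moduli of sheaves on a K3 surface~\cite{Muk}, which comes from
$\HH_2$.  We show that the universal family sees all of Hochschild homology,
and that it carries no other differential forms.

\subsection*{The tautological classes}
Let $A$ be a smooth and proper dg algebra over a field $k$ of
characteristic zero.  The main example has $\Perf(A)\simeq\Perf(X)$ for a
smooth proper variety $X$.  We use the following data:
\begin{itemize}
\item the derived stack $\cM$ of perfect $A$-modules, constructed by
To\"en and Vaqui\'e~\cite{TV}, with cotangent complex $\LL_\cM$;
\item its \emph{Hodge cohomology ring}
\[ \cH^\blob(\cM)=\bigoplus_{p\ge0}\cH^p(\cM),\qquad
   \cH^p(\cM)=H^*(\cM,\textstyle\bigwedge^p\LL_\cM); \]
\item for $p\ge1$ and $v\in\HH_i(A)$, the \emph{tautological class}
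\[ \ch_p(v)\in H^{p-i}(\cM,\textstyle\bigwedge^p\LL_\cM), \]
which is the $p$-form component of the Mukai pairing of $v$ with the
Chern character of the universal module.
\end{itemize}

\subsection*{Properties of the tautological classes}
The main result is the following.
\begin{description}
\item[Free generation] The tautological classes induce an isomorphism of
algebras
\[ H^*(\cM,\cO)\otimes\Sym\Bigl(\,\bigoplus_{p\ge1}\HH_\blob(A)\Bigr)
   \xrightarrow{\ \sim\ }\bigoplus_{p\ge0}
   H^*(\cM,\textstyle\bigwedge^p\LL_\cM) \]
(Theorem~\ref{thm:main}).  The same holds on every open and closed substack.
\end{description}
Two further statements come with it.
\begin{description}
\item[Uniqueness of the Chern character] For $p\ge1$, every natural
map of spectra from the K-theory of families of $A$-modules to
$p$-forms on the base is $\ch_p(v)$ for exactly one Hochschild class $v$
(Theorem~\ref{thm:additive}).
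\item[Coherent cohomology] The complex $R\Gamma(\cM,\cO)$ is the completed
derived quotient of the de Rham complex of $\cM$ by the tautological
classes (Theorem~\ref{thm:derham}).
\end{description}

\subsection*{The infinitesimal perspective}
A homogeneous polynomial of positive degree is recovered from its first
partial derivatives by Euler's formula.  In the same way a form of
positive degree on $\cM$ is recovered from its behaviour under
first-order deformations of families.  We first show that $\cM$ has the
same forms as the K-theory space of $A$.  The derivative of K-theory is
Hochschild homology, by the theorem of Dundas and McCarthy.  A computation of
natural differential operators then shows that the derivatives of the
tautological classes are a basis for the module of all derivatives.
Euler's formula turns this into both generation and independence.

\subsection*{Earlier work}
Atiyah and Bott~\cite{AB} proved that the rational cohomology of the stack
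of vector bundles of given rank and degree on a curve is freely generated by
K\"unneth components of Chern classes.  For moduli spaces of stable sheaves
on certain surfaces, generation was proved by Ellingsrud and
Str\o mme~\cite{ES}, Beauville~\cite{Bea} and Markman~\cite{Mar}.  Their
arguments use the class of the diagonal of a smooth moduli space.
Blanc~\cite{Bla} identified the Betti realization of $\cM$ with the
semi-topological K-theory space of $A$.  Gross~\cite{Gro} used this to
compute the rational cohomology of $\cM$ for a class of varieties whose
semi-topological K-theory is known, including curves and surfaces.  Our
theorem concerns Hodge cohomology instead, and needs no such knowledge.

The passage from Hochschild classes to forms on $\cM$ is not new.  For
two-forms it underlies the work of Pantev, To\"en, Vaqui\'e and
Vezzosi~\cite{PTVV} and of Brav and Dyckerhoff~\cite{BD}.  What is proved
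here is that these forms generate, and that they satisfy no relations.

The principal external input is the Dundas--McCarthy theorem~\cite{DM}, in
the form for stable categories found in Raskin~\cite{Ras} and in Harpaz,
Nikolaus and Saunier~\cite{HNS}.  Section~\ref{sec:K} is modelled on
Blanc's comparison.  The idea of replacing the affine line by the
projective line, for cohomology theories that are not
$\mathbb A^1$-invariant, is taken from Annala, Hoyois and
Iwasa~\cite{AHI}.  The appendix uses the familiar device, due to Lieberman,
of separating degrees by the eigenvalues of multiplication by $2$.

\subsection*{What is not proved}
The theorem does not evaluate the ring $H^*(\cM,\cO)$, since Euler's
formula says nothing in degree zero.  For this reason it falls short of
the corresponding statement in Betti cohomology.  In particular it does
not prove Blanc's lattice conjecture~\cite{Bla}, which predicts that
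topological K-theory gives a rational structure on the periodic cyclic
homology of every smooth and proper dg algebra over $\mathbb C$.

\subsection*{Synopsis}
Section~\ref{sec:forms} defines the tautological classes, and
Section~\ref{sec:K} replaces the moduli stack by K-theory.  In
Section~\ref{sec:diff} we explain how to differentiate forms, and in
Section~\ref{sec:dch} we differentiate the Chern character.  The main
theorem is proved in Section~\ref{sec:main}, and its consequences are in
Section~\ref{sec:cons}.  The computation of natural operators is deferred
to an appendix.

\subsection*{Notation}
Categories, limits, colimits and tensor products are understood in the
homotopical sense, except in the appendix, and an unadorned tensor product
of $k$-linear objects is over $k$.  Size issues are dealt with by
passing to a larger universe.  We write $\Alg$ for the $\infty$-category of
connective commutative dg $k$-algebras, and $\Pair$ for that of pairs
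$(R,M)$ with $R\in\Alg$ and $M$ a connective $R$-module.  The latter is
freely generated under sifted colimits by the ordinary category $\Free$ of
pairs in which $R$ is a finitely generated polynomial algebra and $M$ is a
finite free module.  A \emph{prestack} is a functor from $\Alg$ to spaces.
For spectrum-valued functors, $\Map$ denotes the spectrum of natural
transformations.  The Hochschild complex over $k$ is written $\HH$, its
homology is $\HH_\blob$, and the Hochschild complex over $\Q$ is $\HH^\Q$.

\section{Forms on the moduli stack}
\label{sec:forms}

In this section we fix conventions for differential forms and construct
the tautological classes.

\subsection{Differential forms.}
For $R\in\Alg$ let $\LL_R$ be the cotangent complex over $k$, and put
\[ \Omega^p(R):=\Sym_R^p(\LL_R[1])=(\textstyle\bigwedge^p\L L_R)[p]. \]
The shift is convenient because the Hochschild--Kostant--Rosenberg
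equivalence then has components $\epsilon_p\colon\HH(R)\to\Omega^p(R)$ of
degree zero.  They are left Kan extended from polynomial algebras, where
\[ \epsilon_p(r_0\otimes\dots\otimes r_p)=\tfrac1{p!}\,r_0\,dr_1\cdots dr_p. \]
This formula gives $\epsilon_pB=d\epsilon_{p-1}$, with $B$ the operator of
Connes.  We also write $\epsilon_p$ for the induced map
$\HH(R;M)\to\Omega^p(R)\otimes_RM$.  Recall the K\"unneth formula
\begin{equation}\label{eq:kunneth}
\Omega^p(S\otimes R)\simeq\bigoplus_{j=0}^p\Omega^{p-j}(S)\otimes\Omega^j(R).
\end{equation}

For a functor $E$ from $\Alg$ to spectra put
\[ \cH^p(E):=\pi_*\Map(E,\Omega^p). \]
For a prestack $\cX$ put $\cH^p(\cX):=\cH^p(\Sigma^\infty_+\cX)$.  These
are the homotopy groups of
\[ \Gamma(\cX,\Omega^p):=\lim_{\Spec R\to\cX}\Omega^p(R), \]
and $\cH^\blob(\cX)$ is a graded-commutative algebra.  If $\cX$ is a union
of open derived Artin substacks then
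$\pi_i\Gamma(\cX,\Omega^p)=H^{p-i}(\cX,\bigwedge^p\LL_\cX)$
by~\cite[Proposition~1.14]{PTVV}.

\subsection{The moduli stack.}
Fix a smooth and proper dg $k$-algebra $A$.  Let $\cM(R)$ be the space of
objects of $\Perf(A\otimes R)$.  We use two facts from~\cite{TV}: the
prestack $\cM$ is a union of open derived Artin substacks, and an
$A\otimes R$-module is perfect if and only if it is perfect over $R$.

Let $K(R)$ be the connective K-theory spectrum of $\Perf(A\otimes R)$, and
let $\cG:=\Omega^\infty K$.  There is a canonical map $\cM\to\cG$.

\subsection{The Chern character.}
The Mukai pairing $\MP{-}{-}$ on $\HH_\blob(A)$ was defined for varieties
in~\cite{CW}, and for dg algebras by Shklyarov~\cite{Shk}; see~\cite{Ram}
for the comparison.  All that we shall need is that $\HH_\blob(A)$ is
finite dimensional and that the pairing is non-degenerate.  Thus
$v\mapsto\MP{v}{-}$ identifies $\HH_\blob(A)$ with the homology of the dual
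of $\HH(A)$.

The Chern character of families is the Dennis trace
\[ D\colon K(R)\to\HH^\Q(A\otimes R). \]
It lifts naturally to the homotopy fixed points of the circle action, so
there is a natural homotopy $BD\simeq0$.  Hochschild homology is a symmetric
monoidal functor to complexes with circle action, so there is an
equivariant map
\[ \kappa\colon\HH^\Q(A\otimes R)\to\HH(A\otimes R)\simeq\HH(A)\otimes\HH(R), \]
and on the target $B\simeq B\otimes1+1\otimes B$.

\begin{Definition}
For $p\ge1$ and $v\in\HH_\blob(A)$ the \emph{tautological class} is
\[ \ch_p(v):=\bigl(\MP{v}{-}\otimes\epsilon_p\bigr)\circ\kappa\circ D\ \in\cH^p(K). \]
The same symbol denotes its images in $\cH^p(\cG)$ and $\cH^p(\cM)$.
\end{Definition}

\section{From the moduli stack to K-theory}
\label{sec:K}

In this section we show that forms cannot distinguish $\cM$ from $\cG$.  The
reason is that every extension degenerates to a direct sum in a family
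over the projective line.

\subsection{Hodge equivalences.}
\begin{Definition}
A map of prestacks is a \emph{Hodge equivalence} if it induces an
equivalence on $\Gamma(-,\Omega^p\otimes V)$ for all $p\ge0$ and all
complexes $V$ of $k$-vector spaces.
\end{Definition}

Hodge equivalences satisfy two-out-of-three, and are closed under colimits
and retracts.  They are also preserved by taking the product with any
prestack.  Indeed, by taking colimits it is enough to consider the product
with $\Spec S$, and then~\eqref{eq:kunneth} gives
\[ \Gamma(\cX\times\Spec S,\Omega^p\otimes V)\simeq
   \bigoplus_j\Gamma\bigl(\cX,\Omega^j\otimes\Omega^{p-j}(S)\otimes V\bigr). \]

\begin{Lemma}\label{lem:P1}
For any map $h\colon\PP^1\times\cX\to\cY$, the restrictions $h_0$ and
$h_\infty$ induce the same map on $\pi_*\Gamma(-,\Omega^p\otimes V)$.
\end{Lemma}

\begin{proof}
By Zariski descent, \eqref{eq:kunneth}, and the Hodge cohomology of $\PP^1$,
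every class on $\PP^1\times\cX$ has the form $f+c\,g$.  Here $f$ and $g$
are pulled back from $\cX$, and $c$ is the first Chern class of $\cO(1)$.
The restriction of $c$ to a point is zero, so both sections pull this
class back to $f$.
\end{proof}

\subsection{The comparison.}
Let $\cS_\blob$ be the Waldhausen construction.  Thus $\cS_n(R)$ is the
space of diagrams $P_1\to\dots\to P_n$ in $\Perf(A\otimes R)$, and
$\cS_1=\cM$.  Each $\cS_n$ is a prestack of $E_\infty$-monoids under
direct sum.  Let $T_n$ be its objectwise group completion, regarded as a
functor to connective spectra.  Group completion commutes with colimits
and $|\cS_\blob|$ is connected, so $|T_\blob|\simeq\Sigma K$.

\begin{Lemma}\label{lem:Sn}
The following maps are Hodge equivalences:
\begin{itemize}
\item[(1)] the map $\cS_n\to\Omega^\infty T_n$;
\item[(2)] the map $\cS_n\to\cM^n$ given by taking successive cofibres.
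\end{itemize}
\end{Lemma}

\begin{proof}
Let $s$ be a section of $\cO_{\PP^1}(1)$ which vanishes at $0$ but not at
$\infty$.

For (1), consider the shear map $(x,y)\mapsto(x\oplus y,y)$ of
$\cS_n\times\cS_n$.  Its composite with $(x,y)\mapsto(x\oplus y[1],y)$, in
either order, is
\[ (x,y)\mapsto(x\oplus y\oplus y[1],\,y). \]
The cone of $s\colon y\to y(1)$ is a family over $\PP^1$ with fibre
$y\oplus y[1]$ at $0$ and fibre zero at $\infty$.  So the shear is a Hodge
equivalence by Lemma~\ref{lem:P1}.

The shear carries the action of $\cS_n$ on the second factor to the
diagonal action.  Taking bar constructions, we obtain a Hodge equivalence
between the homotopy quotients by these two actions.  The first quotient
is $\cS_n$.  The second is the cofibre of the diagonal in
$E_\infty$-monoids.  It is grouplike, so it is unchanged by group
completion, and it is therefore $\Omega^\infty T_n$.  The map between the
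quotients is the canonical one.

For (2), the map has a section given by split filtrations.  Given
$P_1\to\dots\to P_n$, define a family over $\PP^1$ by
$\widetilde P_1:=P_1(-1)$ and by the pushouts
\[ \widetilde P_i:=\widetilde P_{i-1}\sqcup_{P_{i-1}(-i)}P_i(-i). \]
Here $P_{i-1}(-i)\to\widetilde P_{i-1}$ is multiplication by $s$ followed by
the structure map $P_{i-1}(1-i)\to\widetilde P_{i-1}$.  The fibre at $\infty$ is
the given diagram, and the fibre at $0$ is the split diagram with the same
successive cofibres.  The construction is functorial, so
Lemma~\ref{lem:P1} applies.
\end{proof}

\begin{Theorem}\label{thm:MG}
The map $\cM\to\cG$ is a Hodge equivalence.  In particular
$\cH^\blob(\cG)\cong\cH^\blob(\cM)$ as algebras.
\end{Theorem}

\begin{proof}
Call a functor $F$ to connective spectra \emph{acyclic} if
$\Omega^\infty F\to *$ is a Hodge equivalence.  Suppose that
$F\to E\to E'$ is a cofibre sequence of such functors.  Then
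$\Omega^\infty E'$ is the bar construction for the action of
$\Omega^\infty F$ on $\Omega^\infty E$.  So if $F$ is acyclic then
$\Omega^\infty E\to\Omega^\infty E'$ is a Hodge equivalence.  Taking $E=0$
shows that suspensions of acyclic functors are acyclic.

We have $T_0=0$.  The $1$-skeleton of $T_\blob$ has $T_1^{\oplus n}$ in
degree $n$, and this maps to $T_n$ by split filtrations.  Taking
successive cofibres gives a retraction, so
$T_n\simeq T_1^{\oplus n}\oplus Q_n$.  The map $\Omega^\infty Q_n\to *$ is
a retract of $\Omega^\infty T_n\to\Omega^\infty T_1^{\oplus n}$, so $Q_n$ is
acyclic by Lemma~\ref{lem:Sn}.

Let $N_n$ be the normalized part of $T_n$.  For $n\ge2$ it is a direct
summand of $Q_n$, and so it is connective and acyclic.  The skeletal filtration
writes $K$ as the colimit of the functors
$K^{(n)}:=\Sigma^{-1}|\mathrm{sk}_nT_\blob|$.  We have $K^{(1)}=T_1$, and
there are cofibre sequences of connective functors
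\[ \Sigma^{n-2}N_n\to K^{(n-1)}\to K^{(n)},\qquad n\ge2. \]
Hence $\Omega^\infty T_1\to\cG$ is a Hodge equivalence, and
Lemma~\ref{lem:Sn}(1) completes the proof.
\end{proof}

\section{Differentiating forms}
\label{sec:diff}

In this section we define the derivative of a form and prove the analogue
of Euler's formula.  Nothing here is special to K-theory.

\subsection{Euler's formula.}
For $(R,M)\in\Pair$ let $R\oplus M$ be the trivial square-zero extension.
Put
\[ Y^p(R,M):=\Omega^{p-1}(R)\otimes_RM[1]\quad\text{for }p\ge1,\qquad Y^0:=0. \]
The projection $R\oplus M\to M$ is a derivation.  Together with the
projection to $R$, it gives a map $\LL_{R\oplus M}\to\LL_R\oplus M$, and so
a map of algebras
\begin{equation}\label{eq:rho}
\Omega^\blob(R\oplus M)\to\Sym_R(\LL_R[1]\oplus M[1]).
\end{equation}
Let $\sigma\colon\Omega^p(R\oplus M)\to Y^p(R,M)$ be its component linear
in $M$.  For $(R,M)\in\Free$ and a form $\omega$ on $R$ it is given by
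\begin{equation}\label{eq:sigma}
\sigma(dm\wedge\omega)=m\,\omega,\qquad\sigma(m\,\omega)=0,
\end{equation}
and it vanishes on forms whose degree in $M$ is not one.

For a functor $E$ from $\Alg$ to spectra define
\[ \cN^p(E):=\pi_*\Map_{\Pair}\bigl(E(R\oplus M),\,Y^p(R,M)\bigr). \]
For a prestack $\cX$ we again put $\cN^p(\cX):=\cN^p(\Sigma^\infty_+\cX)$.
Then $\cN^\blob(\cX)$ is a module over $\cH^\blob(\cX)$, through the
projection $\cX(R\oplus M)\to\cX(R)$ and the wedge product.

Composition with $\sigma$ defines the \emph{derivative}
\[ \delta\colon\cH^p(E)\to\cN^p(E). \]
There is a map $\mu\colon\cN^p(E)\to\cH^p(E)$ in the other direction.  It
sends $g$ to the composite
\[ E(R)\to E(R\oplus\LL_R)\xrightarrow{\ g\ }
   \Omega^{p-1}(R)\otimes_R\LL_R[1]\to\Omega^p(R), \]
where the first map is induced by the universal derivation and the last is
multiplication.

\begin{Proposition}[Euler's formula]\label{prop:euler}
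On $\cH^p(E)$ we have $\mu\delta=p\cdot\id$.  For a prestack $\cX$, the map
$\delta$ is a graded derivation, and $\mu$ is $\cH^\blob(\cX)$-linear.
\end{Proposition}

\begin{proof}
The map $\mu\delta$ is composition with
\[ \Omega^p(R)\to\Omega^p(R\oplus\LL_R)\xrightarrow{\ \sigma\ }
   \Omega^{p-1}(R)\otimes_R\LL_R[1]\to\Omega^p(R). \]
The composite $\LL_R\to\LL_{R\oplus\LL_R}\to\LL_R\oplus\LL_R$ is the
diagonal.  So the displayed map is a component of the comultiplication of
the symmetric algebra followed by multiplication, and this is $p\cdot\id$.

The map~\eqref{eq:rho} is multiplicative.  Its component of degree zero in
$M$ is induced by the projection to $R$.  Hence its component of degree one
obeys the Leibniz rule.  Finally, $\mu$ is linear because the composite
$R\to R\oplus\LL_R\to R$ is the identity.
\end{proof}

\subsection{Linearization.}
Write $E(R\oplus M)=E(R)\oplus\widetilde E(R,M)$.  The first Goodwillie
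derivative of $E$ is the functor
\[ \partial E(R,M):=\colim_n\Sigma^{-n}\widetilde E(R,M[n]) \]
on $\Pair$.

\begin{Lemma}\label{lem:lin}
We have $\cN^p(E)=\pi_*\Map_{\Pair}(\partial E,Y^p)$.  Moreover
\[ \partial(\Sigma^\infty_+\cG)(R,M)\simeq
   \Sigma^\infty_+\cG(R)\wedge\partial K(R,M). \]
\end{Lemma}

\begin{proof}
The functor $R\mapsto(R,0)$ is left adjoint to $(R,M)\mapsto R$.  Since
$Y^p(R,0)=0$, it follows that $\Map_\Pair(E(R),Y^p)=0$.  The map
$\widetilde E\to\partial E$ is the universal map to a functor that is excisive in
$M$~\cite[Section~6.1.1]{Lur}, and $Y^p$ is excisive in $M$.  This proves the
first claim.

Since $\cG(R\oplus M)=\cG(R)\times\Omega^\infty\widetilde K(R,M)$, the
reduced part of $\Sigma^\infty_+\cG$ is
$\Sigma^\infty_+\cG(R)\wedge\Sigma^\infty\Omega^\infty\widetilde K(R,M)$.  Now
\[ \colim_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\widetilde K(R,M[n]) \]
is the spectrum associated with the prespectrum
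$n\mapsto\Omega^\infty\widetilde K(R,M[n])$.  Its $i$-th homotopy group is
$\colim_n\pi_{i+n}\widetilde K(R,M[n])$, so the counit identifies it with
$\partial K(R,M)$.
\end{proof}

\section{The derivative of the Chern character}
\label{sec:dch}

In this section we identify $\partial K$ with a shift of
\[ H(R,M):=\HH^\Q(A\otimes R;\,A\otimes M), \]
and we compute $\delta\ch_p(v)$.  The algebra $A$ is usually not connective,
so we need the Dundas--McCarthy theorem for stable categories rather than
for rings.

\subsection{The Dundas--McCarthy theorem.}
Let $\bC$ be a small stable $\infty$-category and let $N$ be a bimodule over
it.  Write $\Lace(\bC,N)$ for the category of pairs $(x,f)$, where $x\in\bC$
and $f$ is a point of the spectrum $N(x,x)$.  We use the following result.

\begin{Theorem}[\cite{DM,Ras,HNS}]\label{thm:DM}
There is a trace map
\[ \tr\colon K(\Lace(\bC,N))\to\THH(\bC;N), \]
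natural in $(\bC,N)$, which exhibits the target as the first Goodwillie
derivative of the source in the variable $N$.  If $N$ is the identity
bimodule, then its composite with $x\mapsto(x,\id_x)$ is the Dennis trace.
\end{Theorem}

All our categories are rational, so $\THH$ is $\HH^\Q$.

Put $S=R\oplus M$.  The derivation $S\to M$ is a Hochschild $1$-cocycle, and
so it defines a map of $S$-bimodules $e\colon S\to M[1]$.  This gives a
functor
\[ \Phi\colon\Perf(A\otimes S)\to
   \Lace\bigl(\Perf(A\otimes R),\,A\otimes M[1]\bigr). \]
It sends $P$ to $P_0=P\otimes_SR$, equipped with the map
$P_0\to P_0\otimes_RM[1]$ induced by $e$.  For $A=k$ the next lemma is the
starting point of~\cite{DM}.

\begin{Lemma}\label{lem:lace}
The functor $\Phi$ is an equivalence.
\end{Lemma}

\begin{proof}
First let $A=k$.  Then $\Phi(S)=(R,0)$, whose endomorphism complex is the
fibre of $0\colon R\to M[1]$.  The map from $S$ to this fibre has as its
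components the projection and, up to sign, the derivation.  It is therefore
an equivalence, and $\Phi$ is fully faithful.  Its image is a thick
subcategory.

Let $(P,f)$ be an object of the target.  After a shift we may assume that
$P$ has Tor-amplitude in homological degrees $[0,n]$.  The module
$P\otimes_RM[1]$ is then $1$-connective.  If $n=0$ then $P$ is projective
and $f\simeq0$, so $(P,f)$ is a summand of some $(R,0)^{\oplus m}$.  If
$n>0$, choose a map $R^{\oplus m}\to P$ which is surjective on $\pi_0$.  Its
composite with $f$ is null, so it lifts to a map
$(R,0)^{\oplus m}\to(P,f)$.  The fibre has Tor-amplitude in $[0,n-1]$, and
we conclude by induction.

For general $A$, perfect modules over $A\otimes R$ and $A\otimes S$ are the
$A$-module objects of $\Perf(R)$ and $\Perf(S)$.  So the claim follows by
passing to $A$-module objects on both sides of the $k$-linear equivalence
just proved.
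\end{proof}

\subsection{The weight one part of the Dennis trace.}
The complex $\HH^\Q(A\otimes S)$ is graded by the number of factors that lie
in $A\otimes M$.  We call this number the \emph{weight}; the circle action
preserves it.  The bimodule map $e$ induces the cap product with the
derivation,
\[ \iota\colon\HH^\Q(A\otimes S)\to H(R,M)[1]. \]
It vanishes outside weight one.  In weight one it is non-zero only on chains
whose factor $m\in A\otimes M$ is in position $1$.  Fixing the sign of $e$
suitably, it is given there by
\[ \iota(b_0\otimes m\otimes b_2\otimes\dots\otimes b_q)
   =b_0m\otimes b_2\otimes\dots\otimes b_q. \]
Let $i\colon H(R,M)\to\HH^\Q(A\otimes S)$ be the inclusion of the chains of
weight one with $m$ in position $0$.  On normalized chains the formula for
$B$ gives
\begin{equation}\label{eq:iB}
\iota i=0,\qquad\iota Bi=\id.
\end{equation}
The map $\iota$ induces a quasi-isomorphism from the cokernel of $i$ in
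weight one to $H[1]$.  Hence $(i,Bi)$ is an equivalence from $H\oplus H[1]$
to the weight one part.  This is the usual description of that part as an
induced circle representation~\cite{Goo}.

For $v\in\HH_\blob(A)$ and $j\ge0$ let $\lambda_j(v)$ be the natural map
\[ H(R,M)\to\HH(A)\otimes\HH(R;M)
   \xrightarrow{\ \MP{v}{-}\otimes\epsilon_j\ }\Omega^j(R)\otimes_RM. \]

\begin{Proposition}\label{prop:dch}
The map $\iota D$ induces an equivalence $\partial K\simeq H[1]$.  Under
this equivalence
\[ \delta\ch_p(v)=\pm\lambda_{p-1}(v) \]
for $p\ge1$, where the sign depends only on degrees.
\end{Proposition}

\begin{proof}
The projection $S\to R$ and the map $e$ form a morphism of categories with
bimodule
\[ \bigl(\Perf(A\otimes S),\id\bigr)\to
   \bigl(\Perf(A\otimes R),A\otimes M[1]\bigr). \]
By definition, $\Phi$ is the composite of $P\mapsto(P,\id_P)$ with the
induced functor on $\Lace$.  So naturality of the trace gives
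$\tr\circ K(\Phi)\simeq\iota D$.  The first claim now follows from
Theorem~\ref{thm:DM} and Lemma~\ref{lem:lace}.

Let $D_1$ be the weight one component of $D\colon K(S)\to\HH^\Q(A\otimes S)$.
In the homotopy category of functors on $\Pair$ we can write
$D_1=iu+Biw$.  By~\eqref{eq:iB} and $B^2=0$ we have
\[ w=\iota D,\qquad u=\iota BD_1. \]
Since $BD\simeq0$, we get $u=0$, and so $D_1=Bi\circ\iota D$.

Now consider $\sigma\epsilon_p\colon\HH(S)\to Y^p(R,M)$.  Its source
preserves sifted colimits, so it is determined by its restriction to
$\Free$.  There~\eqref{eq:sigma} shows that it vanishes outside weight one,
and that, at the level of chains,
\[ \sigma\epsilon_p\,i=0,\qquad
   \sigma\epsilon_p\,Bi=\sigma d\epsilon_{p-1}i=\epsilon_{p-1}. \]
Put $\varphi=\MP{v}{-}$, and write $\kappa$ also for the map
$H\to\HH(A)\otimes\HH(R;M)$.  Then
\begin{align*}
\delta\ch_p(v)
 &=(\varphi\otimes\sigma\epsilon_p)\circ\kappa\circ Bi\circ\iota D\\
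 &=\bigl(\pm\varphi B\otimes\sigma\epsilon_pi\ \pm\
   \varphi\otimes\sigma\epsilon_pBi\bigr)\circ\kappa\circ\iota D
  =\pm\lambda_{p-1}(v)\circ\iota D.\qedhere
\end{align*}
\end{proof}

\section{Free generation}
\label{sec:main}

In this section we prove the main theorem.  We begin by showing that the
maps $\lambda_j(v)$ account for all natural maps out of $H$.

\subsection{Natural maps out of Hochschild homology.}
\begin{Proposition}\label{prop:nat}
For every complex $V$ of $k$-vector spaces and every $j\ge0$, the map
$w\otimes v\mapsto w\otimes\lambda_j(v)$ is an isomorphism
\[ \pi_*V\otimes\HH_\blob(A)\xrightarrow{\ \sim\ }
   \pi_*\Map_\Pair\bigl(H,\ V\otimes\Omega^j(R)\otimes_RM\bigr). \]
\end{Proposition}

\noindent
The proof is in Appendix~\ref{app}.  We need a version with parameters.

\begin{Corollary}\label{cor:param}
For every prestack $\cX$ and $p\ge0$, multiplication by the maps
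$\lambda_j(v)$ gives an isomorphism
\[ \bigoplus_{j=0}^p\cH^{p-j}(\cX)\otimes\HH_\blob(A)\xrightarrow{\ \sim\ }
   \pi_*\Map_\Pair\bigl(\Sigma^\infty_+\cX(R)\wedge H,\
   \Omega^p(R)\otimes_RM\bigr). \]
\end{Corollary}

\begin{proof}
The map is induced by a map of spectra which is natural in $\cX$.  Both
spectra take colimits in $\cX$ to limits, because $\HH_\blob(A)$ is finite
dimensional.  So we may assume that $\cX=\Spec S$.

The coproduct of $(S,0)$ and $(R,M)$ in $\Pair$ is
$(S\otimes R,S\otimes M)$.  By Yoneda's lemma and~\eqref{eq:kunneth}, the
spectrum on the right is therefore
\[ \Map_\Pair\bigl(H,\,\Omega^p(S\otimes R)\otimes_RM\bigr)\simeq
   \bigoplus_j\Map_\Pair\bigl(H,\,\Omega^{p-j}(S)\otimes\Omega^j(R)\otimes_RM\bigr). \]
Now apply Proposition~\ref{prop:nat} with $V=\Omega^{p-j}(S)$.
\end{proof}

\subsection{The main theorem.}
Choose a homogeneous basis of $\HH_\blob(A)$.  Let $(c_\alpha)$ be the family
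of all classes $\ch_q(v)$ with $q\ge1$ and $v$ in this basis, and let
$q_\alpha$ be the form degree of $c_\alpha$.

\begin{Proposition}\label{prop:basis}
The $\cH^\blob(\cG)$-module $\cN^\blob(\cG)$ is free, with basis
$(\delta c_\alpha)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:lin} and Proposition~\ref{prop:dch},
\[ \cN^p(\cG)=\pi_*\Map_\Pair\bigl(\Sigma^\infty_+\cG(R)\wedge H[1],\
   \Omega^{p-1}(R)\otimes_RM[1]\bigr). \]
Under this identification $\delta\ch_q(v)$ is $\pm\lambda_{q-1}(v)$, and
$\cH^\blob(\cG)$ acts through the factor $\cG(R)$.  The claim is thus
Corollary~\ref{cor:param} for $\cX=\cG$.
\end{proof}

\begin{Theorem}[Free generation]\label{thm:main}
Let $A$ be a smooth and proper dg algebra over a field of characteristic
zero, and let $\cM$ be its derived moduli stack of perfect modules.  Then the
tautological classes induce an isomorphism of bigraded algebras
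\[ H^*(\cM,\cO)\otimes\Sym\Bigl(\,\bigoplus_{p\ge1}\HH_\blob(A)\Bigr)
   \xrightarrow{\ \sim\ }
   \bigoplus_{p\ge0}H^*(\cM,\textstyle\bigwedge^p\LL_\cM). \]
Here $\HH_i(A)$ has parity $i$, and its $p$-th copy maps by $\ch_p$ to
$H^{p-i}(\cM,\bigwedge^p\LL_\cM)$.  The same is true for every open and
closed substack of $\cM$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:MG} we may work on $\cG$.  Let $F^\blob$ be the free
graded-commutative $\cH^0(\cG)$-algebra on variables $x_\alpha$ having the same
degrees as the $c_\alpha$.  We show by induction on $p$ that the map
$F^p\to\cH^p(\cG)$ given by $x_\alpha\mapsto c_\alpha$ is bijective.  This
is clear for $p=0$, so let $p\ge1$.

Let $f\in\cH^p(\cG)$.  By Proposition~\ref{prop:basis} we can write
$\delta f=\sum f_\alpha\,\delta c_\alpha$, with
$f_\alpha\in\cH^{p-q_\alpha}(\cG)$.  Applying $\mu$ and using
Proposition~\ref{prop:euler}, we obtain
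\[ p\,f=\sum_\alpha q_\alpha\,f_\alpha\,c_\alpha. \]
Each $f_\alpha$ is in the image by induction, and hence so is $f$.

Now let $P\in F^p$ satisfy $P(c)=0$.  The map $\delta$ is a derivation, and
it vanishes on $\cH^0(\cG)$ because $Y^0=0$.  Using right partial
derivatives, we therefore have
\[ 0=\delta(P(c))=\sum_\alpha\frac{\partial P}{\partial x_\alpha}(c)\,
   \delta c_\alpha. \]
By Proposition~\ref{prop:basis} every coefficient is zero.  The partial
derivatives have form degree less than $p$, so they vanish in $F^\blob$ by
induction.  Thus
$p\,P=\sum q_\alpha\,(\partial P/\partial x_\alpha)\,x_\alpha=0$.

Finally, the Hodge cohomology of an open and closed substack is the direct
factor cut out by an idempotent of $H^0(\cM,\cO)$.
\end{proof}

\subsection{Examples.}
Let $X$ be a smooth projective curve of genus $g$.  For every $p\ge1$ there
are two generators of Hodge type $(p,p)$, and $g$ generators of each of the
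types $(p,p-1)$ and $(p,p+1)$.  These are the Hodge types of the stable
Atiyah--Bott generators, except for $g$ classes of type $(0,1)$.  Those come
from the Jacobian and belong to the factor $H^*(\cM,\cO)$.

Let $X$ be a K3 surface.  For every $p\ge1$ there are $22$ generators of
type $(p,p)$, and one of each of the types $(p,p-2)$ and $(p,p+2)$.  The
generator of type $(2,0)$ is the trace form which gives Mukai's symplectic
structure.  The generator of type $(1,-1)$ vanishes on every family with a
smooth base.  So the derived structure of $\cM$ is essential for the
independence statement.

\section{Additive classes and de Rham cohomology}
\label{sec:cons}

We end with the two companion results announced in the introduction.

\subsection{Uniqueness of the Chern character.}
An element of $\cH^p(K)$ is a characteristic class of families of
$A$-modules, with values in $p$-forms on the base, which is coherently
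additive in exact triangles.

\begin{Theorem}\label{thm:additive}
For every $p\ge1$ the map
\[ \ch_p\colon\HH_\blob(A)\to\pi_*\Map(K,\Omega^p) \]
is an isomorphism.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:lin} and Propositions~\ref{prop:dch} and~\ref{prop:nat},
the composite
\[ \HH_\blob(A)\xrightarrow{\ \ch_p\ }\cH^p(K)\xrightarrow{\ \delta\ }\cN^p(K) \]
is an isomorphism.  By Proposition~\ref{prop:euler}, $\delta$ is injective.
\end{proof}

This extends the functoriality of Hochschild homology established
in~\cite{CW}.  Fix $p\ge1$.  Then any natural map between the K-theory functors
of two smooth and proper dg algebras induces a pull-back on Hochschild
homology, whether or not it comes from an integral kernel.

\subsection{Killing the tautological classes.}
Let $\dR(\cM)$ be the Hodge-completed derived de Rham complex of $\cM$.  It
is a commutative algebra with a complete filtration $F^\blob$, whose graded
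pieces are $\Gamma(\cM,\Omega^p)[-2p]$.

By Kaledin's degeneration theorem~\cite{Kal}, each functional $\MP{v}{-}$
on $\HH(A)$ can be made equivariant for the circle action.  By the
equivariant Hochschild--Kostant--Rosenberg theorem~\cite{TVe}, the map
\[ \HH(R)^{hS^1}\to\HH(R)\xrightarrow{\ \epsilon_p\ }\Omega^p(R) \]
factors naturally through $F^p\dR(R)[2p]$.  Since the Dennis trace lifts to
homotopy fixed points, each generator $c_\alpha$ lifts to a class
$\tilde c_\alpha$ in the cohomology of $F^{q_\alpha}\dR(\cM)$.

Choose such lifts.  Let $\mathsf T$ be the free commutative algebra on
variables of the same degrees, the variable indexed by $\alpha$ being placed
in filtration $q_\alpha$.  The lifts give a map of filtered algebras
$\mathsf T\to\dR(\cM)$.

\begin{Theorem}\label{thm:derham}
There is an equivalence of commutative algebras
\[ \dR(\cM)\mathbin{\widehat\otimes}_{\mathsf T}k\simeq R\Gamma(\cM,\cO), \]
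where the derived tensor product is completed with respect to its
filtration.
\end{Theorem}

\begin{proof}
Passing to the associated graded commutes with relative tensor products,
and is unaffected by completion.  By Theorem~\ref{thm:main}, the cohomology of
$\mathrm{gr}\,\dR(\cM)$ is the free module over $\mathrm{gr}\,\mathsf T$ on
$H^*(\cM,\cO)$.  So the left-hand side has $\mathrm{gr}^p=0$ for $p>0$, and
$\mathrm{gr}^0=R\Gamma(\cM,\cO)$.  As it is complete, it maps by an
equivalence to its $\mathrm{gr}^0$.
\end{proof}

\appendix

\section{Natural operators on forms}
\label{app}

In this appendix we prove Proposition~\ref{prop:nat}.  Let $\bF$ be the
abelian category of functors from $\Free$ to $\Q$-vector spaces.  For a
$k$-vector space $V$ and $j,n\ge0$ consider the objects
\[ U_n(R,M):=M\otimes_\Q R^{\otimes_\Q n},\qquad
   Z(R,M):=V\otimes_k\bigl(\textstyle\bigwedge^j\Omega^1_{R/k}\bigr)\otimes_RM \]
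of $\bF$, where $\Omega^1_{R/k}$ denotes ordinary K\"ahler differentials.
Let $W^n$ be the $k$-vector space with basis the operators
\[ m\otimes r_1\otimes\dots\otimes r_n\longmapsto
   m\prod_{i\notin I}r_i\ \bigwedge_{i\in I}dr_i, \]
for $I\subseteq\{1,\dots,n\}$ with $|I|=j$.

\subsection{Vanishing of higher operators.}
\begin{Lemma}\label{lem:ext}
We have $\Hom_\bF(U_n,Z)=V\otimes_kW^n$, and $\Ext^s_\bF(U_n,Z)=0$ for $s>0$.
\end{Lemma}

\begin{proof}
A natural map is determined by its value on
$m\otimes x_1\otimes\dots\otimes x_n$, where $R=k[x_1,\dots,x_n]$ and $M=Rm$.
Replacing $x_i$ by $2x_i$ shows that this value is homogeneous of degree one
in each variable, counting $dx_i$ as having degree one in $x_i$.  The
elements with this property form $V\otimes_kW^n$.  This proves the first
claim.

For a $\Q$-vector space $L$, let $C_\blob(L)$ be the rational bar complex of
its additive group.  Thus $C_a(L)=\Q[L^a]$, and the $a$-th homology is
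$\bigwedge^a_\Q L$.  Put
\[ P_\blob:=C_\blob(M)\otimes_\Q C_\blob(R)^{\otimes_\Q n}. \]
The set-valued functor $M^a\times R^b$ is corepresentable on $\Free$.  So
$P_\blob$ is a complex of projective objects of $\bF$, and there is a first
quadrant spectral sequence
\[ \Ext^s_\bF(H_t(P_\blob),Z)\Longrightarrow H^{s+t}\Hom_\bF(P_\blob,Z). \]

Multiplication by $2$ in each of the $n+1$ additive groups gives commuting
operators on this spectral sequence.  On the summand
\[ \textstyle\bigwedge^{a_0}_\Q M\otimes\bigwedge^{a_1}_\Q R\otimes\dots\otimes
   \bigwedge^{a_n}_\Q R \]
of the homology they act by the scalars $2^{a_0},\dots,2^{a_n}$.  Passing
to the simultaneous generalized eigenspace with eigenvalues $(2,\dots,2)$, we
find that $\Ext^s_\bF(U_n,Z)$ is this eigenspace in
$H^{s+n+1}\Hom_\bF(P_\blob,Z)$.

By Yoneda's lemma, the term of $\Hom_\bF(P_\blob,Z)$ in multidegree
$(a_0,\dots,a_n)$ is $Z(R,M)$, where $M$ has rank $a_0$ and $R$ is a
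polynomial ring in $n$ groups of variables, of sizes $a_1,\dots,a_n$.  The
operators are diagonalizable here.  The eigenspace in question consists of
the elements that are linear in each group, so it is
\[ V\otimes_kW^n\otimes_kk^{a_0}\otimes_k\dots\otimes_kk^{a_n}. \]
In each of the $n+1$ directions the complex $a\mapsto k^a$ is that of the linear
cochains on the additive group.  This is the reduced cochain complex of the
simplicial circle, and its cohomology is $k$ in degree one.  So the
eigenspace has cohomology only in degree $n+1$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nat}.}
The functor $H$ preserves sifted colimits, so it is left Kan extended from
$\Free$.  It takes values in rational spectra, as does the target.  So the
mapping spectrum can be computed in the derived category of $\bF$.

The complex $V$ is equivalent to the sum of its shifted homology groups.  On
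$\Free$ the corresponding direct sum decomposition of the target is also a
direct product, since its terms lie in different degrees.  As $\HH_\blob(A)$
is finite dimensional, we may therefore assume that $V$ is a vector space in
degree zero.  The target is then $Z[j]$.

The functor $H$ is the realization of the cyclic bar construction, whose
$n$-th term is
\[ (A\otimes_kM)\otimes_\Q(A\otimes_kR)^{\otimes_\Q n}. \]
Splitting $A$ as a complex of $k$-vector spaces shows that this term is
homotopy equivalent to a direct sum of shifts of $U_n$.  By
Lemma~\ref{lem:ext}, derived maps from it to $Z$ are ordinary maps, and all
of them are $k$-multilinear.  They form the complex
\[ \Hom_k\bigl(A^{\otimes_k(n+1)},V\bigr)\otimes_kW^n. \]
As $n$ varies, this is the diagonal of a bicosimplicial complex.  By the
Eilenberg--Zilber theorem its totalization is
\[ \Hom_k(\HH(A),V)\otimes_k\mathrm{Tot}(W^\blob). \]

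It remains to normalize $W^\blob$.  Setting $r_i=1$ kills the basis elements
with $i\in I$, and leaves the others linearly independent.  So a normalized
cochain involves only the subset $I=\{1,\dots,n\}$, which forces $n=j$.
Hence $\mathrm{Tot}(W^\blob)\simeq k[-j]$, with generator $\epsilon_j$.

We conclude that $\varphi\mapsto\varphi\otimes\epsilon_j$ is an equivalence
from $\Hom_k(\HH(A),V)$ to $\Map(H,Z[j])$.  The Mukai pairing identifies
the homology of the former with $V\otimes\HH_\blob(A)$, and this proves the
proposition.\qed

\end{document}
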